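\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{center}{\Large \bf
On the exact conditions under which a family of commuting Hermitian operators has a point process as its spectral measure}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}
{\bf Abstract}
\end{center}
\noindent
Let $X$ be a second countable, locally compact Hausdorff space, and let $a(\Delta)$ be commuting Hermitian operators which depend additively on a relatively compact Borel set $\Delta\subset X$. Lytvynov and Mei proved that, if the family has a correlation measure obeying an exponential bound, then its joint spectral measure is a point process. We show that correlation measures are needed only up to order four, and that the conclusion then holds if and only if each $a(\Delta)$ is essentially self-adjoint. We also find the exact condition on the total masses of a $\star$-positive definite measure over an uncountable compact space which forces it to be the correlation measure of a point process: the moment sequence of the number of particles must have infinite index of determinacy. This condition allows arbitrarily fast growth. Whenever it fails, some $\star$-positive definite measure with the same masses comes from no point process. In particular, the Bochner theorem for point processes is false without an additional hypothesis. Finally, we determine all upper bounds on the masses under which that theorem is true.
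}\vspace{3mm}

\section{Introduction}

Let $X$ be a second countable, locally compact Hausdorff space. We write $\Gamma_X$ for the set of its locally finite subsets, $\Gamma_{X,0}$ for the set of its finite subsets, and $\Gamma_\Delta^{(n)}$ for the set of $n$-point subsets of $\Delta\subset X$. A point process is a probability measure $\mu$ on $\Gamma_X$. Its correlation measure is the measure $\rho$ on $\Gamma_{X,0}$ determined by
\begin{equation}\label{corr}
\int_{\Gamma_{X,0}}G\,d\rho=\int_{\Gamma_X}\mathcal KG\,d\mu,\qquad
(\mathcal KG)(\gamma):=\sum_{\eta\subset\gamma,\ |\eta|<\infty}G(\eta),
\end{equation}
for all measurable $G\ge0$.

Lenard \cite{Len2} characterized correlation measures by the requirement that $\int G\,d\rho\ge0$ whenever $\mathcal KG\ge0$. Kondratiev and Kuna \cite{KK} asked for this only when $\mathcal KG$ is a square, a property they called $\star$-positive definiteness, and obtained a Bochner theorem under an additional bound on $\rho$; see also \cite{BKKL,BM}. Lytvynov and Mei \cite[Theorem~1]{LM} turned this into a statement about operators. They defined the correlation measure $\rho$ of a family of commuting Hermitian operators $a(\Delta)$ and assumed that
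\begin{equation}\label{LB}
\rho(\Gamma^{(n)}_\Delta)\le C_\Delta^n,\qquad C_\Delta\to0\ \text{ as }\Delta\downarrow\varnothing.
\end{equation}
Their conclusion is that the operators are essentially self-adjoint, commute strongly, and act as multiplication by the numbers of particles in the $L^2$-space of a unique point process. This theorem is the tool by which particle densities of quasi-free states are diagonalized \cite{LM,AL}. The recent survey \cite{Lyt} states it with the same exponential bound, and singles out the existence of correlation measures of all orders as its most difficult hypothesis.

The weakest growth assumption that we know of in this circle of results is due to Infusino and Kuna \cite{IK}. For $X=\mathbb R^d$, they allow the $n$-th moments to grow like $(Cn^2\log^2n)^n$, the rate in Lenard's uniqueness theorem \cite{Len1}. They require positive definiteness of certain shifted moment sequences as well as of the sequence itself. Two questions remain. Is any assumption beyond $\star$-positive definiteness needed? If so, what is the right one?

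In Section~\ref{sec2}, we remove \eqref{LB} from the operator theorem. If the family has a correlation measure up to order four, then essential self-adjointness of the individual operators is necessary and sufficient for the whole conclusion (Theorem~\ref{T1}). Order three is not enough.

In Section~\ref{sec3}, we give two sufficient conditions which involve only the masses $\rho(\Gamma_\Delta^{(n)})$ (Theorem~\ref{T2}). The first, called (ID), says that the moments of the number of particles have infinite index of determinacy. It is satisfied by sequences of arbitrarily fast growth. The second is a Carleman bound in some neighborhood of each point. It has the rate of \cite{IK,Len1}, but holds on any $X$ and needs no shifted positivity.

In Section~\ref{sec4}, we prove that both conditions are exact. For \emph{every} admissible sequence of masses which violates (ID), there is a $\star$-positive definite measure with precisely these masses which is not a correlation measure (Theorem~\ref{T3}). Such a measure also exists below every bound which violates the Carleman condition (Theorem~\ref{T4}).

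Several of the tools are borrowed. The passage from domination to strong commutativity is due to Poulsen \cite{Pou} and Stochel and Szafraniec \cite{SS}. Simplicity of a point process is read off from the diagonal of its second moment, as in \cite{IK}. The index of determinacy comes from \cite{BT,BD}, and the role of (ID) here is analogous to its role for rotation invariant measures in Berg and Thill \cite{BT}. In Section~\ref{sec4}, we use Hoeffding's decomposition \cite{Hoe} and de Branges' extreme point argument \cite{dB,BS}. The two constructions in that section were suggested by the knapsack and parity functionals of Grigoriev \cite{Gr1,Gr2}.

\section{Joint spectral measure}\label{sec2}

We fix a metric on $X$ and denote by $\mathcal B_0(X)$ the ring of relatively compact Borel sets. Let $\mathbb M_X$ be the set of Radon measures on $X$, with the $\sigma$-algebra generated by the functions
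$$N_\Delta(\omega):=\omega(\Delta),\qquad \Delta\in\mathcal B_0(X).$$
We identify $\gamma\in\Gamma_X$ with $\sum_{x\in\gamma}\varepsilon_x\in\mathbb M_X$, where $\varepsilon_x$ is the Dirac measure.

Let $\mathcal P$ be the real unital algebra of functions on $\mathbb M_X$ generated by all $N_\Delta$. Let $\mathcal P_\Delta$ be its unital subalgebra generated by the $N_B$ with $B\subset\Delta$. For $p\in\mathcal P$, put
$$G_p(\eta):=\sum_{\xi\subset\eta}(-1)^{|\eta\setminus\xi|}p(\xi),\qquad\eta\in\Gamma_{X,0}.$$
This is an iterated difference of $p$. So, for $p\in\mathcal P_\Delta$, the function $G_p$ is bounded and vanishes unless $\eta\subset\Delta$ and $|\eta|\le\deg p$. We have $\mathcal KG_p=p$ on $\Gamma_X$. The $G_p$ are the simple functions of \cite{LM}, and the convolution of \cite{KK,LM} is $G_p\star G_q=G_{pq}$.

Let $D$ be a linear subspace of a real or complex Hilbert space. Let $a(\Delta):D\to D$, $\Delta\in\mathcal B_0(X)$, be commuting Hermitian operators such that $a(\Delta_1\cup\Delta_2)=a(\Delta_1)+a(\Delta_2)$ for disjoint $\Delta_1,\Delta_2$. The variables $N_{B_1},\dots,N_{B_d}$ are algebraically independent when the $B_i$ are disjoint and nonempty. Hence $N_\Delta\mapsto a(\Delta)$ extends to a unital homomorphism $p\mapsto p(a)$. Fix a unit vector $\Omega\in D$ and set
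$$L(p):=(p(a)\Omega,\Omega),\qquad \mathfrak S:=\{p(a)\Omega\mid p\in\mathcal P\},\qquad \mathfrak S_\Delta:=\{p(a)\Omega\mid p\in\mathcal P_\Delta\}.$$
The closures $\mathfrak F$ and $\mathfrak F_\Delta$ of these spaces are real Hilbert spaces, which we complexify tacitly when using spectral theory. From now on, $a(\Delta)$ is regarded as an operator in $\mathfrak F$ with domain $\mathfrak S$.

All measures $\rho$ on $\Gamma_{X,0}$ below are assumed to be finite on each $\Gamma_\Delta^{(n)}$, $\Delta\in\mathcal B_0(X)$. We write $L_\rho(p):=\int G_p\,d\rho$. We say that the family has a \emph{correlation measure up to order $r$} if there is a $\rho$ such that $L(p)=L_\rho(p)$ whenever $\deg p\le r$. If this equality holds for all $p$, then $\rho$ is the correlation measure of the family in the sense of \cite{LM}. The conclusion of \cite[Theorem~1]{LM} is the following property.

\begin{description}
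\item[(SP)] {\it Spectral property}\,: The operators $a(\Delta)$ are essentially self-adjoint, and the resolutions of the identity of their closures $\tilde a(\Delta)$ commute. There is exactly one point process $\mu$ such that $L(p)=\int p\,d\mu$ for all $p\in\mathcal P$. The map $p(a)\Omega\mapsto p$ extends to a unitary operator $\mathcal I:\mathfrak F\to L^2(\Gamma_X,\mu)$, and $\mathcal I\tilde a(\Delta)\mathcal I^{-1}$ is multiplication by $N_\Delta$.
\end{description}

Under (SP), the family has a correlation measure of all orders, namely that of $\mu$.

\begin{theorem}\label{T1}
Assume that the family $(a(\Delta))_{\Delta\in\mathcal B_0(X)}$ has a correlation measure up to order $4$. Then {\rm(SP)} holds if and only if each $a(\Delta)$ is essentially self-adjoint on $\mathfrak S$.
\end{theorem}

We need two lemmas. Let $\mathcal C\subset\mathcal P$ be the convex cone generated by the products $N_{\Delta_1}\dotsm N_{\Delta_n}$, $n\ge0$. For $\Delta\in\mathcal B_0(X)$, choose finite Borel partitions $\pi_k$ of $\Delta$ whose mesh tends to $0$, and put
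$$d_k:=\sum_{B\in\pi_k}N_B^2-N_\Delta.$$

\begin{lemma}\label{L1}
Assume that the family has a correlation measure up to order $4$. Then:

{\rm(i)} $L(d_k^2)\to0$;

{\rm(ii)} $L(cp^2)\ge0$ for all $c\in\mathcal C$ and $p\in\mathcal P$;

{\rm(iii)} if $c\in\mathcal C$ and $c'-c\in\mathcal C$, then $\|c(a)\varphi\|\le\|c'(a)\varphi\|$ for all $\varphi\in\mathfrak S$.
\end{lemma}

\noindent{\it Proof.} The polynomial $d_k^2\in\mathcal P_\Delta$ has degree at most $4$. If $\xi\in\Gamma_{X,0}$ and $|\xi|\le4$, then $0\le d_k(\xi)\le12$, and $d_k(\xi)=0$ as soon as $\pi_k$ separates the points of $\xi\cap\Delta$. So the functions $G_{d_k^2}$ are uniformly bounded, vanish outside $\bigcup_{n\le4}\Gamma_\Delta^{(n)}$, and tend to $0$ pointwise. Dominated convergence gives (i).

By (i) and the Cauchy--Schwarz inequality, $L(d_kp)\to0$ for each $p\in\mathcal P$. Hence
$$L(N_\Delta\,c\,p^2)=\lim_{k\to\infty}\sum_{B\in\pi_k}L\big(c\,(N_Bp)^2\big),$$
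and (ii) follows by induction on the number of factors in a product $c$. For (iii), apply (ii) to $c'^2-c^2=(c'-c)(c'+c)\in\mathcal C$.\quad$\square$\vspace{2mm}

In particular, $a(\Delta)\ge0$. Recall that a nonnegative symmetric operator $A$ is essentially self-adjoint if and only if $1+A$ has dense range. The next lemma is a case of the results of \cite{Pou,SS}; we include its short proof.

\begin{lemma}\label{L2}
Let $S$ and $A_\alpha$ be commuting symmetric operators which map a dense subspace $\mathfrak D$ of a Hilbert space into itself. Assume that $S\ge1$, that $S\mathfrak D$ is dense, and that $\|A_\alpha\varphi\|\le\|S\varphi\|$ on $\mathfrak D$. Then the $A_\alpha$ are essentially self-adjoint, and the resolutions of the identity of their closures commute.
\end{lemma}

\noindent{\it Proof.} The closure $\tilde S$ is self-adjoint; let $T:=\tilde S^{-1}$. The map $S\varphi\mapsto A_\alpha\varphi$ extends to a contraction $T_\alpha$. For $\varphi,\psi\in\mathfrak D$,
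$$(A_\alpha\varphi,S\psi)=(S\varphi,A_\alpha\psi),\quad (A_\alpha\varphi,\psi)=(\varphi,A_\alpha\psi),\quad (A_\alpha\varphi,A_\beta\psi)=(A_\beta\varphi,A_\alpha\psi).$$
Since $S\mathfrak D$ is dense, these equalities say that $T_\alpha^*=T_\alpha$, $TT_\alpha=T_\alpha T$, and $T_\alpha T_\beta=T_\beta T_\alpha$.

Realize $T,T_\alpha,T_\beta$ as multiplication by functions $t>0$, $t_\alpha$, $t_\beta$ in an $L^2$-space. Multiplication by $t_\alpha/t$ is a self-adjoint extension of $A_\alpha$. The domain of $\tilde S$ is a core for it, and it is dominated by $\tilde S$, for which $\mathfrak D$ is a core. So it is the closure of $A_\alpha$. The same holds for $\beta$, and the lemma follows.\quad$\square$\vspace{2mm}

\noindent{\it Proof of Theorem~\ref{T1}.} Only sufficiency needs a proof. For $\Lambda\in\mathcal B_0(X)$, Lemma~\ref{L1} allows us to apply Lemma~\ref{L2} to $S=1+a(\Lambda)$ and the operators $a(\Delta)$, $\Delta\subset\Lambda$. Hence all the $\tilde a(\Delta)$ commute strongly.

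Let $\nu_{\Delta_1,\dots,\Delta_n}$ be the joint spectral measure of $\tilde a(\Delta_1),\dots,\tilde a(\Delta_n)$ at the vector $\Omega$. These are consistent probability measures on $[0,\infty)^n$, and their moments are given by $L$. For disjoint $\Delta_1,\Delta_2$, the function $(x+y-z)^2$ has integral $0$ with respect to $\nu_{\Delta_1,\Delta_2,\Delta_1\cup\Delta_2}$. If $\Delta_n\downarrow\varnothing$, then the mean $\rho(\Gamma^{(1)}_{\Delta_n})$ of $\nu_{\Delta_n}$ tends to $0$. Consistency, almost sure additivity, and continuity at $\varnothing$ are the hypotheses of the existence theorem for random measures \cite[Theorem~5.4]{Kal}. So there is a probability measure $\mu$ on $\mathbb M_X$ with these finite-dimensional distributions, and $L(p)=\int p\,d\mu$ for all $p\in\mathcal P$.

For $\omega\in\mathbb M_X$, consider the Radon measure $\omega^*:=\sum_x\omega(\{x\})^2\varepsilon_x$. The indicators of the sets $\bigcup_{B\in\pi_k}B\times B$ converge to the indicator of the diagonal of $\Delta\times\Delta$. Integrating against $\omega\otimes\omega$, we get $d_k(\omega)\to\omega^*(\Delta)-\omega(\Delta)$. By Lemma~\ref{L1}(i) and Fatou's lemma, $\omega^*(\Delta)=\omega(\Delta)$ for $\mu$-a.a.\ $\omega$. Letting $\Delta$ run through a countable generating ring, we obtain $\omega^*=\omega$ almost surely. Such an $\omega$ is purely atomic and all its atoms have mass $1$. Thus $\mu$ is a point process.

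Now let $\mu$ be any point process which represents $L$. Then $\mathcal I$ is an isometry of $\mathfrak F$ onto the closure $V$ of $\mathcal P$ in $L^2(\mu)$. By essential self-adjointness, $(1+N_\Delta)\mathcal P$ is dense in $V$. Hence $V$ is invariant under multiplication by the bounded function $(1+N_\Delta)^{-1}$. So $V$ contains the unital algebra generated by these functions. They generate the $\sigma$-algebra on $\Gamma_X$, and therefore $V=L^2(\mu)$.

The operator $\mathcal I\tilde a(\Delta)\mathcal I^{-1}$ is a self-adjoint restriction of multiplication by $N_\Delta$, so the two coincide. Consequently, $(N_{\Delta_1},\dots,N_{\Delta_n})$ has distribution $\nu_{\Delta_1,\dots,\Delta_n}$ under $\mu$, which proves uniqueness.\quad$\square$

\begin{remark}{\rm
The number $4$ cannot be replaced by $3$. Let $\sigma$ be the Lebesgue measure on $X=[0,1]$, and let $\xi_1,\xi_2$ be independent Poisson processes with intensities $2\sigma$ and $\frac29\sigma$. Take $\Omega=1$, and let $a(\Delta)$ be multiplication by
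$$\tfrac12\xi_1(\Delta)+\tfrac32\xi_2(\Delta)-\tfrac13\sigma(\Delta).$$
The joint cumulants of order $n\le3$ of these variables equal $\sigma(\Delta_1\cap\dots\cap\Delta_n)$. So the family has the Poisson correlation measure up to order $3$. Exponential moments are finite, so all vectors in $\mathfrak S$ are analytic and the $a(\Delta)$ are essentially self-adjoint. Yet $-1/3$ is an eigenvalue of $\tilde a(X)$, and (SP) fails.
}\end{remark}

\section{Conditions on the number of particles}\label{sec3}

For $\Delta\in\mathcal B_0(X)$, define a functional on $\mathbb R[x]$ by $\ell_\Delta(q):=L(q(N_\Delta))$. Write $(x)_n:=x(x-1)\dotsm(x-n+1)$. If the family has a correlation measure $\rho$, then
\begin{equation}\label{masses}
\ell_\Delta\big((x)_n\big)=n!\,\rho(\Gamma_\Delta^{(n)}),\qquad n\in\mathbb N_0.
\end{equation}
So $\ell_\Delta$ carries the same information as the masses $\rho(\Gamma_\Delta^{(n)})$. We consider the following condition on a functional $\ell$.

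\begin{description}
\item[(ID)] {\it Infinite index of determinacy}\,: For each $k\in\mathbb N_0$,
$$\inf\big\{\ell\big((1+x)^{2k}q^2\big)\ \big|\ q\in\mathbb R[x],\ q(-1)=1\big\}=0.$$
\end{description}

If $\ell$ is given by a measure $\nu$ on $[0,\infty)$, then (ID) means that all the measures $(1+x)^{2k}\nu$ are determinate, which explains the name; cf.\ \cite{BD}. We use only the definition.

We call a sequence $(M_n)_{n\ge1}$ of positive numbers a \emph{Carleman sequence} if
$$\sum_{n=1}^\infty\ \sup_{k\ge n}M_k^{-1/(2k)}=\infty.$$
For a measure $\rho$, we consider the following condition.

\begin{description}
\item[(LC)] {\it Local Carleman bound}\,: Each point of $X$ has a neighborhood $U\in\mathcal B_0(X)$ such that $n!\,\rho(\Gamma_U^{(n)})\le M_n$, $n\ge1$, for some Carleman sequence $(M_n)$, which may depend on $U$.
\end{description}

For example, (LC) holds if $\rho(\Gamma_U^{(n)})\le C_U^n\,n!\,(\log n)^{2n}$ for $n\ge2$. In particular, it follows from the first half of \eqref{LB}.

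\begin{theorem}\label{T2}
Property {\rm(SP)} holds in each of the following cases.

{\rm(a)} The family has a correlation measure up to order $4$, and each set from $\mathcal B_0(X)$ is contained in some $\Lambda\in\mathcal B_0(X)$ for which $\ell_\Lambda$ satisfies {\rm(ID)}.

{\rm(b)} The family has a correlation measure which satisfies {\rm(LC)}.
\end{theorem}

\noindent{\it Proof.} By Theorem~\ref{T1}, it suffices to show that each $a(\Delta)$ is essentially self-adjoint.

(a) Let $\ell_\Lambda$ satisfy (ID), put $A:=a(\Lambda)$, and let $p\in\mathcal P_\Lambda$ have degree at most $k$. Applying Lemma~\ref{L1}(iii) to each monomial of $p$, we get $\|p(a)\varphi\|\le C_p\|(1+A)^k\varphi\|$ on $\mathfrak S$. Hence
$$\|q(A)p(a)\Omega\|^2\le C_p^2\,\ell_\Lambda\big((1+x)^{2k}q^2\big),\qquad q\in\mathbb R[x].$$
If $q(-1)=1$, then $1+x$ divides $1-q$, so that
$$p(a)\Omega-q(A)p(a)\Omega\in(1+A)\mathfrak S_\Lambda.$$
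Thus (ID) implies that $(1+A)\mathfrak S_\Lambda$ is dense in $\mathfrak F_\Lambda$. By Lemma~\ref{L2}, applied in $\mathfrak F_\Lambda$, the space $(1+a(\Delta))\mathfrak S_\Lambda$ is dense in $\mathfrak F_\Lambda$ for each $\Delta\subset\Lambda$. For a fixed $\Delta$, every vector of $\mathfrak S$ belongs to $\mathfrak S_\Lambda$ for some such $\Lambda\supset\Delta$. So $(1+a(\Delta))\mathfrak S$ is dense in $\mathfrak F$.

(b) Let $U$ and $(M_n)$ be as in (LC), and put $s_n:=\ell_U(x^n)$. By Lemma~\ref{L1}(ii) and Stieltjes' theorem, the $s_n$ are the moments of a probability measure on $[0,\infty)$. In particular, $s_n^{1/n}$ is nondecreasing. We claim that
\begin{equation}\label{St}
\sum_{n=1}^\infty s_n^{-1/(2n)}=\infty.
\end{equation}
Considering the cases $x\ge2n$ and $0\le x<2n$ separately, we see that $x^n\le2^n(x)_n+2(4n)^n$ on $[0,\infty)$. By \eqref{masses},
$$s_n\le2^nM_n+2(4n)^n.$$
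Suppose that \eqref{St} fails. By monotonicity, $s_n^{-1/(2n)}=o(1/n)$. So, for large $n$, we have $s_n\ge n^{2n}\ge4(4n)^n$, and hence $s_n\le2^{n+1}M_n$. For large $n$ and all $k\ge n$, this gives
$$M_k^{-1/(2k)}\le2s_k^{-1/(2k)}\le2s_n^{-1/(2n)},$$
which is impossible for a Carleman sequence. This proves \eqref{St}.

For $\varphi=p(a)\Omega$, we have $\|a(U)^n\varphi\|^2\le s_{4n}^{1/2}L(p^4)^{1/2}$. By \eqref{St} and monotonicity,
$$\sum_{n=1}^\infty\|a(U)^n\varphi\|^{-1/(2n)}=\infty,$$
that is, $\varphi$ is a Stieltjes vector for $a(U)$. A nonnegative symmetric operator with a dense set of Stieltjes vectors is essentially self-adjoint \cite{Nus,MM}. Therefore $(1+a(U))\mathfrak D$ is dense in $\mathfrak D$ for \emph{every} $a(U)$-invariant subspace $\mathfrak D\subset\mathfrak S$.

Cover $\Delta$ by finitely many such neighborhoods $U_1,\dots,U_d$, and put $S:=\prod_{i=1}^d(1+a(U_i))$. Applying the last statement to one factor at a time, we find that $S\mathfrak S$ is dense in $\mathfrak F$. By Lemma~\ref{L1}, $S\ge1$ and $\|a(\Delta)\varphi\|\le\|S\varphi\|$. Lemma~\ref{L2} finishes the proof.\quad$\square$\vspace{2mm}

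The correlation measure of a family of operators, or of a point process, satisfies the following two conditions.

\begin{description}
\item[(N)] {\it Normalization}\,: $\rho(\{\varnothing\})=1$.
\item[(PD)] {\it $\star$-positive definiteness}\,: $L_\rho(p^2)=\int G_p\star G_p\,d\rho\ge0$ for all $p\in\mathcal P$.
\end{description}

Conversely, let $\rho$ satisfy (N) and (PD). Equip $\mathcal P$ with the form $L_\rho(pq)$, factor out the null vectors, and complete. Multiplication by the $N_\Delta$ then gives a family with correlation measure $\rho$ with respect to $\Omega=1$. By a monotone class argument, \eqref{corr} holds for all measurable $G\ge0$ once it holds for all $G_p$. So we obtain the following Bochner theorem.

\begin{corollary}\label{C1}
Let $\rho$ satisfy {\rm(N)} and {\rm(PD)}. Assume either {\rm(LC)}, or that each set from $\mathcal B_0(X)$ is contained in some $\Lambda\in\mathcal B_0(X)$ for which the functional $\ell_\Lambda$ defined by \eqref{masses} satisfies {\rm(ID)}. Then $\rho$ is the correlation measure of exactly one point process.
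\end{corollary}

\begin{remark}{\rm
Condition (ID) does not restrict growth. Take integers $0=\lambda_0<\lambda_1<\dotsb$ with $\lambda_i\ge2^i$ for $i\ge1$. Let $\nu$ be the probability measure with mass $\lambda_i^{-4i}$ at $\lambda_i$, $i\ge1$, and the remaining mass at $0$. The polynomials $q_m:=\prod_{i=0}^m(\lambda_i-x)/(\lambda_i+1)$ satisfy $q_m(-1)=1$ and
$$\int(1+x)^{2k}q_m^2\,d\nu\le4^k\sum_{i>m}\lambda_i^{2k-2i}\to0,\qquad m\to\infty.$$
So (ID) holds. On the other hand, $\int(x)_n\,d\nu\ge(\lambda_i)_n\lambda_i^{-4i}$ for $4i<n\le4i+4$. By choosing the $\lambda_i$ large, we can make these factorial moments exceed any prescribed sequence for all $n\ge5$.
}\end{remark}

\section{Positive definite measures which are not correlation measures}\label{sec4}

Throughout this section, $\Delta\in\mathcal B_0(X)$ is uncountable, so that it carries a non-atomic Borel probability measure $\sigma$. We regard $\sigma^{\otimes k}$ also as a measure on $\Gamma_\Delta^{(k)}$, through the map $(x_1,\dots,x_k)\mapsto\{x_1,\dots,x_k\}$. We say that $\rho$ \emph{lives on $\Delta$} if it is concentrated on $\bigcup_k\Gamma_\Delta^{(k)}$.

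Let $E_n^\sigma$ denote the expectation for a configuration of $n$ independent points with distribution $\sigma$. Then
\begin{equation}\label{En}
E_n^\sigma p=\sum_{k\ge0}\binom nk\int G_p\,d\sigma^{\otimes k},\qquad p\in\mathcal P,
\end{equation}
which is a polynomial in $n$. We need Hoeffding's decomposition \cite{Hoe}, together with its dependence on $n$.

\begin{lemma}\label{L3}
For $p\in\mathcal P$, there are polynomials $h_j(t)$ with coefficients in $L^2(\sigma^{\otimes j})$, equal to zero for $j>\deg p$, such that, for each $n\in\mathbb N_0$,
\begin{equation}\label{Hoef}
p(\{x_1,\dots,x_n\})=\sum_{J\subset\{1,\dots,n\}}h_{|J|}(n)(x_J)\qquad\sigma^{\otimes n}\text{-a.e.},
\end{equation}
where $x_J:=(x_i)_{i\in J}$. The summands are orthogonal in $L^2(\sigma^{\otimes n})$, so that
\begin{equation}\label{Hoef2}
E_n^\sigma p^2=\sum_{j\ge0}\binom nj\|h_j(n)\|^2.
\end{equation}
\end{lemma}

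\noindent{\it Proof.} For $j\le k$, let $g_{k,j}(x_1,\dots,x_j)$ be the integral of $G_p$, regarded as a symmetric function of $k$ variables, against
$$(\varepsilon_{x_1}-\sigma)\otimes\dots\otimes(\varepsilon_{x_j}-\sigma)\otimes\sigma^{\otimes(k-j)}.$$
Writing $\varepsilon_x=(\varepsilon_x-\sigma)+\sigma$, we get $G_p(x_I)=\sum_{J\subset I}g_{|I|,|J|}(x_J)$. Summing over $I\subset\{1,\dots,n\}$ gives \eqref{Hoef} with
$$h_j(t):=\sum_{k\ge j}\binom{t-j}{k-j}g_{k,j}.$$
Each $g_{k,j}$ has mean zero in each of its variables, which gives orthogonality.\quad$\square$\vspace{2mm}

We call a real sequence $u$ on $\mathbb N_0$ \emph{annihilating} if $\sum_nu(n)q(n)=0$, with absolute convergence, for all $q\in\mathbb R[x]$. A nonzero annihilating sequence has infinite support.

We will use two classical results of M.~Riesz and Nevanlinna; see \cite[Chapters~6 and 7]{Sch}. Let $\tau$ be a measure on $\mathbb R$ with finite moments.
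\begin{itemize}
\item[(R1)] The measure $\tau$ is determinate if and only if polynomials are dense in $L^2((1+x^2)\tau)$.
\item[(R2)] If $\tau$ is indeterminate and polynomials are dense in $L^2(\tau)$, then $\tau$ is concentrated on the zeros of a nonzero entire function of minimal exponential type.
\end{itemize}

The following construction is the core of this section.

\begin{proposition}\label{P1}
Let $\nu$ be a probability measure on $\mathbb N_0$ with finite moments. Assume that there is a nonzero annihilating sequence $u_0$ such that
$$u_0(n)^2\le C(1+n)^K\nu(n),\qquad n\in\mathbb N_0,$$
for some $C>0$ and $K\in\mathbb N_0$. Then there is a measure $\rho$ living on $\Delta$ which satisfies {\rm(N)}, {\rm(PD)}, and
$$\rho(\Gamma_\Delta^{(k)})=\int\binom xk\,\nu(dx),\qquad k\in\mathbb N_0,$$
and which is not the correlation measure of any point process.
\end{proposition}

\noindent{\it Proof.} {\it Step 1. A sparse part of $\nu$.} The weight $w(n):=(1+n)^{K/2+2}\nu(n)^{1/2}$ decays faster than any power of $n$. Let $\mathcal U$ be the set of annihilating sequences $u$ which vanish wherever $w$ does and satisfy $\sum|u|/w\le1$. This set is convex, and it is compact for pointwise convergence because of the decay of $w$. It contains a nonzero multiple of $u_0$. By the Krein--Milman theorem, it has an extreme point $u\ne0$. Let $Z$ be the support of $u$, an infinite set.

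If $f$ is bounded and $fu$ is annihilating, then $f$ is constant on $Z$. Indeed, after subtracting a constant from $f$, we may assume that $\sum f|u|/w=0$. Then $(1\pm\delta f)u\in\mathcal U$ for small $\delta>0$, and so $fu=0$.

Let $\tau$ be the measure with $\tau(n):=u(n)^2$. Suppose that $g\in L^2(\tau)$ is orthogonal to all polynomials. Then $f:=gu$ is square summable, hence bounded, and $fu$ is annihilating. So $f$ is constant on the infinite set $Z$, and therefore $f=0$. Thus polynomials are dense in $L^2(\tau)$.

On the other hand, $1/((1+x^2)u)$ is a nonzero element of $L^2((1+x^2)\tau)$ orthogonal to all polynomials. By (R1), (R2), and Jensen's formula,
\begin{equation}\label{sparse}
|Z\cap[0,m)|=o(m),\qquad m\to\infty.
\end{equation}
Put $\nu'(n):=(1+n)^{-K-4}u(n)^2$. Since $|u|\le w$, we have $\nu'\le\nu$.

{\it Step 2. An estimate at one point.} By \eqref{sparse}, we may fix $m\in Z$ such that $s:=|Z\cap[0,m)|$ satisfies $2s+K+6\le m/2$. Let $Q(x):=\prod_{z\in Z,\,z<m}(x-z)$. For each polynomial $h$ with coefficients in a Hilbert space,
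$$u(m)Q(m)h(m)=-\sum_{n>m}u(n)Q(n)h(n).$$
By the Cauchy--Schwarz inequality,
$$\|h(m)\|^2\le C_1\sum_{n>m}(1+n)^{2s+2}u(n)^2\|h(n)\|^2\le C_1\sum_{n>m}(1+n)^{m/2}\nu'(n)\|h(n)\|^2.$$
Since $\binom nj\ge(n/j)^j$, there is a constant $C_2$, independent of $h$, such that
\begin{equation}\label{eval}
\binom mj\|h(m)\|^2\le C_2\sum_{n>m}\nu'(n)\binom nj\|h(n)\|^2,\qquad m/2\le j\le m.
\end{equation}

{\it Step 3. The measure $\rho$.} Split $\Delta$ into two uncountable Borel sets $\Delta_1,\Delta_2$, and let $\sigma_i$ be a non-atomic probability measure on $\Delta_i$. Choose a Borel function $r:\Delta_1\to\{-1,1\}$ with $\int r\,d\sigma_1=0$, and put
$$R(x_1,\dots,x_m):=r(x_1)\dotsm r(x_m).$$
Then $R$ is orthogonal in $L^2(\sigma_1^{\otimes m})$ to every function of fewer than $m$ of the variables. Choose $\delta>0$ such that
$$\delta\le\min\Big\{\frac{\nu'(m)}2,\ \frac1{5C_2},\ \sum_{n>m}\binom nm\nu'(n)\Big\},$$
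and let $t:=\nu'(m)+\delta$. Define
$$\rho:=\sum_{k\ge0}\bigg(\int\binom xk d\nu'\ \sigma_1^{\otimes k}+\int\binom xk d(\nu-\nu')\ \sigma_2^{\otimes k}\bigg)+tR\,\sigma_1^{\otimes m}.$$
Since $t\le\int\binom xm d\nu'$, this is a nonnegative measure. It satisfies (N) and has the required masses. Write $E_n:=E_n^{\sigma_1}$. By \eqref{En} and the orthogonality property of $R$,
\begin{equation}\label{Lrho}
L_\rho(p)=\sum_n\nu'(n)E_np+\sum_n(\nu-\nu')(n)E_n^{\sigma_2}p+tE_m(Rp).
\end{equation}

Let us prove (PD). For $p\in\mathcal P$, put
$$b:=E_m\big((1+R)p^2\big)\ge0,\qquad b':=\sum_{n>m}\nu'(n)E_np^2\ge0.$$
Use \eqref{Hoef} with $\sigma=\sigma_1$ and $n=m$ to write $p=p'+p''$, where $p'$ collects the terms with $|J|<m/2$. By \eqref{eval} and \eqref{Hoef2}, $E_mp''^2\le C_2b'$. The function $p'^2$ is a sum of functions of fewer than $m$ variables, so $E_m(Rp'^2)=0$. As $0\le1+R\le2$, we get
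$$E_mp'^2=E_m\big((1+R)(p-p'')^2\big)\le2b+4E_mp''^2.$$
Therefore $E_mp^2=E_mp'^2+E_mp''^2\le2b+5C_2b'$. By \eqref{Lrho},
$$L_\rho(p^2)\ge\nu'(m)b+b'-\delta E_mp^2\ge(\nu'(m)-2\delta)b+(1-5C_2\delta)b'\ge0.$$

{\it Step 4. There is no point process.} Let $N:=N_{\Delta_1}$, $B_\pm:=\{r=\pm1\}$, and
$$W:=\sum_{i=0}^m(-1)^i\binom{N_{B_-}}i\binom{N_{B_+}}{m-i}\in\mathcal P.$$
Thus $W(\gamma)$ is the sum of $R$ over the $m$-point subsets of $\gamma\cap\Delta_1$. In particular, $|W|=1$ on $\{N=m\}$. For $q\in\mathbb R[x]$ with $q(0)=0$, formula \eqref{Lrho} gives
\begin{equation}\label{two}
L_\rho(q(N))=\int q\,d\nu',\qquad L_\rho(q(N)W)=t\,q(m).
\end{equation}
By Step 1, there are polynomials $g_i$ converging to $m^{-1}\chi_{\{m\}}$ in $L^2(\tau)$. Put $q_i:=xg_i$. Since $(1+x)^4\nu'\le\tau$, we have $q_i\to\chi_{\{m\}}$ in $L^2((1+x)^2\nu')$. In particular, $q_i(m)\to1$.

Suppose that $\rho$ is the correlation measure of a point process $\mu$. By \eqref{two},
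$$\int(N-m)^2q_i(N)^2\,d\mu=\int(x-m)^2q_i^2\,d\nu'\to0.$$
Since $N$ is integer-valued, it follows that $q_i(N)\to\chi_{\{N=m\}}$ in $L^2(\mu)$. Also $W\in L^2(\mu)$. Passing to the limit in \eqref{two}, we obtain
$$\mu(N=m)=\nu'(m),\qquad\int_{\{N=m\}}W\,d\mu=t.$$
Hence $t\le\nu'(m)$, which contradicts the choice of $t$.\quad$\square$

\begin{theorem}\label{T3}
Let $\Delta\in\mathcal B_0(X)$ be uncountable, and let $\rho_0$ satisfy {\rm(N)} and {\rm(PD)}. Assume that the functional $\ell$ defined by $\ell((x)_n)=n!\,\rho_0(\Gamma_\Delta^{(n)})$ does not satisfy {\rm(ID)}. Then there is a measure $\rho$ living on $\Delta$ which satisfies {\rm(N)}, {\rm(PD)}, and
$$\rho(\Gamma_\Delta^{(n)})=\rho_0(\Gamma_\Delta^{(n)}),\qquad n\in\mathbb N_0,$$
and which is not the correlation measure of any point process.
\end{theorem}

\noindent{\it Proof.} Assume first that $\ell$ is given by a measure $\nu$ on $\mathbb N_0$. Since (ID) fails, there is a $k$ for which $q\mapsto q(-1)$ is bounded in the norm of $L^2((1+x)^{2k}\nu)$. So there is a nonzero element $g$ of this space such that
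$$q(-1)=\sum_nq(n)g(n)(1+n)^{2k}\nu(n),\qquad q\in\mathbb R[x].$$
Replacing $q$ by $(1+x)q$, we see that $u_0(n):=(1+n)^{2k+1}g(n)\nu(n)$ is a nonzero annihilating sequence. It satisfies $u_0(n)^2\le\|g\|^2(1+n)^{2k+2}\nu(n)$, and Proposition~\ref{P1} applies.

Assume now that $\ell$ is not given by any measure on $\mathbb N_0$, and put
$$\rho:=\sum_{n\ge0}\rho_0(\Gamma_\Delta^{(n)})\,\sigma^{\otimes n}.$$
If $\rho$ were the correlation measure of a point process, the distribution of $N_\Delta$ would represent $\ell$. So it remains to check (PD).

Let $q\in\mathbb R[x]$, $j\in\mathbb N_0$, and let $\pi_k$ be the partitions from Section~\ref{sec2}. The polynomials
$$p_k:=q(N_\Delta)^2\sum_{J\subset\pi_k,\ |J|=j}\ \prod_{B\in J}N_B^2\in\mathcal P_\Delta$$
are sums of squares, and their degrees are bounded. On configurations with a bounded number of points, they are uniformly bounded and converge pointwise to $q(N_\Delta)^2\binom{N_\Delta}j$. Dominated convergence, as in Lemma~\ref{L1}, gives
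\begin{equation}\label{fall}
\ell\Big(\binom xjq^2\Big)=\lim_{k\to\infty}L_{\rho_0}(p_k)\ge0.
\end{equation}
By \eqref{En}, $L_\rho(p)$ is the value of $\ell$ on the polynomial $n\mapsto E_n^\sigma p$. By \eqref{Hoef2},
$$L_\rho(p^2)=\sum_j\ell\Big(\binom xj\|h_j(x)\|^2\Big).$$
Each $\|h_j(x)\|^2$ is a finite sum of squares of real polynomials, so \eqref{fall} yields (PD).\quad$\square$\vspace{2mm}

Theorems~\ref{T2} and \ref{T3} together give the exact form of the Bochner theorem.

\begin{corollary}\label{C2}
Let $X$ be compact and uncountable. Let $m_n=\rho_0(\Gamma_X^{(n)})$, $n\in\mathbb N_0$, for some measure $\rho_0$ satisfying {\rm(N)} and {\rm(PD)}. The following statements are equivalent.

{\rm(i)} The functional $(x)_n\mapsto n!\,m_n$ satisfies {\rm(ID)}.

{\rm(ii)} Every family of operators whose correlation measure has the masses $(m_n)$ satisfies {\rm(SP)}.

{\rm(iii)} Every measure with the masses $(m_n)$ which satisfies {\rm(N)} and {\rm(PD)} is the correlation measure of a point process.
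\end{corollary}

We finally show that (LC) describes all the upper bounds which are sufficient. No regularity of the bound is assumed.

\begin{theorem}\label{T4}
Let $\Delta\in\mathcal B_0(X)$ be uncountable, and let $(M_n)_{n\ge1}$ be a sequence of positive numbers which is not a Carleman sequence. Then there is a measure $\rho$ living on $\Delta$ which satisfies {\rm(N)}, {\rm(PD)}, and
$$n!\,\rho(\Gamma_X^{(n)})\le M_n,\qquad n\ge1,$$
and which is not the correlation measure of any point process.
\end{theorem}

\noindent{\it Proof.} We use the standard construction of a non-quasi-analytic function with compact support. The numbers $b_n:=\sup_{k\ge n}M_k^{-1/(2k)}$ are nonincreasing and summable, and $b_n^{-2n}\le M_n$. Choose $\delta>0$ so small that $c_n:=\min\{b_n,\delta\}$ satisfies $2\sum_nc_n<\pi$. The product $C:=\prod_n(b_n/c_n)^2$ is finite, since only finitely many of its factors differ from $1$. The function
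$$\Phi(y):=\prod_{n=1}^\infty\Big(\frac{\sin c_ny}{c_ny}\Big)^2$$
is the Fourier transform of a convolution of uniform distributions, whose support is a compact subset of $(-\pi,\pi)$. Keeping only the first $n$ factors, we get
$$|\Phi(y)|\le Cb_n^{-2n}y^{-2n}\le CM_ny^{-2n},\qquad n\ge1.$$
So this convolution has a smooth density. Differentiating its Fourier series $2j$ times at the point $\pi$, we obtain
$$\sum_{k\in\mathbb Z}(-1)^kk^{2j}\Phi(k)=0,\qquad j\in\mathbb N_0.$$
Put $u_0(0):=1$, $u_0(k^2):=2(-1)^k\Phi(k)$ for $k\ge1$, and $u_0:=0$ elsewhere. Then $u_0$ is annihilating, and $x^n|u_0(x)|\le2CM_n$ for all $x\in\mathbb N_0$ and $n\ge1$.

For small $\kappa>0$, let $\nu$ be the probability measure obtained from $\kappa u_0^2$ by adding the missing mass at $0$. If $\kappa$ is small enough, then
$$\int(x)_n\,d\nu\le\int x^n\,d\nu\le2C\kappa M_n\sum_x|u_0(x)|\le M_n,\qquad n\ge1.$$
Since $u_0^2\le\nu/\kappa$, Proposition~\ref{P1} gives the required measure.\quad$\square$\vspace{2mm}

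For instance, for any $\delta>0$, the bound $\rho(\Gamma_\Delta^{(n)})\le C_\Delta^n\,n!\,(\log n)^{(2+\delta)n}$, $n\ge2$, does not suffice, whereas the same bound with $\delta=0$ does. If $X=\mathbb R^d$ and $\Delta$ is a cube, all the counterexamples above can be chosen so that each correlation function with respect to the Lebesgue measure exists and is bounded. By Theorem~\ref{T1}, in each of them some operator $a(B)$ fails to be essentially self-adjoint.

\begin{remark}{\rm
Condition (LC) is imposed only near each point, while Theorem~\ref{T2}(a) requires (ID) on arbitrarily large sets. We do not know whether it is enough to assume (ID) for one neighborhood of each point. This question does not affect Corollary~\ref{C2}.
}\end{remark}

\end{document}
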